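\documentclass{amsart}
\usepackage{amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\makeatletter\let\c@equation\c@theorem\makeatother

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[The Ore condition and the characteristic]{The Ore condition, locally finite normal subgroups, and the characteristic of the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linnell, L\"uck and Schick proved that the group algebra $kG$ has no classical ring of quotients if $G$ contains a lamplighter group. We prove this whenever $G$ contains a finitely generated elementary amenable group in which some element of a locally finite normal subgroup has infinitely many conjugates. For such $G$ the algebra of affiliated operators is not flat over $\CC G$. As a consequence, both properties are completely determined for metabelian groups and for linear groups, and the answer does not involve $k$.

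For solvable groups in general there is no such answer. Given any set $\cP$ of primes, we construct a three-generator solvable group $G$ such that $kG$ has a classical ring of quotients if and only if the characteristic of the field $k$ belongs to $\cP$.
\end{abstract}

\keywords{Ore ring, affiliated operators, flat, elementary amenable group, wreath product}
\subjclass[2020]{Primary: 16U20; Secondary: 16S34, 20F16, 46L99}

\maketitle

\section{Notation and Terminology}

Rings have a unit, and a non-zerodivisor is an element whose left and right annihilators are both zero. For groups $N$ and $O$ we write $\mathfrak n$ and $\mathfrak o$ for the augmentation ideals of $kN$ and $kO$. If $F$ is a finite subgroup of $G$, then $\widehat F\in kG$ is the sum of its elements. Commutators are $[a,b]=aba^{-1}b^{-1}$. The base group of $A\wr\Z/n\Z$ consists of the functions $f\colon\Z/n\Z\to A$, and the standard generator $\tau$ of the top group acts by $(\tau^{-1}f\tau)(i)=f(i+1)$.

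\begin{definition}
We call $R$ an \emph{Ore ring} if, for each $a\in R$ and each non-zerodivisor $s\in R$, some non-zerodivisor $y\in R$ satisfies $ay\in sR$.
\end{definition}

For a group algebra this condition is left-right symmetric, and it says that there is a classical ring of quotients. A non-zerodivisor of $kH$ remains one in $kG$ when $H\le G$. Hence $kG$ is an Ore ring if $kH$ is one for all finitely generated $H\le G$.

As usual, $\cN(G)$ is the group von Neumann algebra, $\cU(G)$ is its algebra of affiliated operators, and $\cD(G)$ is the division closure of $\CC G$ in $\cU(G)$; see \cite[Chapters 8 and 10]{Lueck}. The last two algebras are closed under adjoints, so we need not distinguish between their left and right flatness over $\CC G$.

Here is what is known, for $k$ a field. If $G$ has a nonabelian free subgroup, then $kG$ is not an Ore ring \cite[Proposition 2.2]{Linnell06}, and $\cD(G)$ and $\cU(G)$ are not flat \cite[\S1]{LLS}. If $kG$ is a domain, then it is an Ore ring exactly when $G$ is amenable, by results of Tamari, Bartholdi and Kielak \cite[Appendix]{BK}. If $G$ is elementary amenable and its finite subgroups have bounded order, then $kG$ is an Ore ring (\cite[Theorem 1.2]{KLM}, see \cite[Theorem 2.3]{Linnell06}), and $\cD(G)$ is semisimple Artinian \cite[Theorem 1.5]{Linnell93} and flat over $\CC G$ \cite[Theorem 9.1]{Reich}.

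Linnell, L\"uck and Schick \cite{LLS} showed that the bound cannot be omitted: the Ore condition and flatness both fail as soon as $G$ contains $F\wr\Z$ with $F\ne1$ finite. An argument of Dicks \cite[\S3]{LLS} extends this to all nonzero commutative coefficient rings. Linnell then asked for a classification of the elementary amenable groups $G$ for which $kG$ is an Ore ring \cite[Problem 2.5]{Linnell06}.

In Section \ref{Snormal} we replace $F\wr\Z$ by a much larger family of groups, and deduce the classification for several classes, including the metabelian and the linear groups. These results, like those just quoted for elementary amenable groups, suggest that the Ore condition should be a property of the group alone. Section \ref{Sfield} shows that it is not.

\section{Locally finite normal subgroups}\label{Snormal}

The results of this section are the following.

\begin{theorem}\label{Tnormal}
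Let $H$ be a finitely generated elementary amenable group with a locally finite normal subgroup $N$, and suppose that some element of $N$ has infinitely many conjugates in $H$. Let $G$ be any group containing $H$. Then $kG$ is not an Ore ring for any nonzero commutative ring $k$, and $\cD(G)$ and $\cU(G)$ are not flat over $\CC G$.
\end{theorem}

For split extensions in characteristic zero, amenability is enough. This covers torsion groups too, for instance the wreath product of $\Z/2\Z$ by Grigorchuk's group.

\begin{theorem}\label{Tsplit}
Let $G$ contain a finitely generated amenable group $N\rtimes P$ with $N$ infinite and locally finite. Then $kG$ is not an Ore ring for any field $k$ of characteristic zero, and $\cD(G)$ and $\cU(G)$ are not flat over $\CC G$.
\end{theorem}

\begin{corollary}\label{Cclass}
Let $k$ be a field. Suppose that every finitely generated subgroup of $G$ is linear over some field, or has an abelian or locally finite normal subgroup with polycyclic-by-finite quotient. Then the following are equivalent.
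\begin{enumerate}[\normalfont (i)]
\item $kG$ is an Ore ring.
\item $\cD(G)$ is flat over $\CC G$.
\item $\cU(G)$ is flat over $\CC G$.
\item $G$ is elementary amenable, and in each finitely generated subgroup of $G$ the finite subgroups have bounded order.
\end{enumerate}
If $G$ is locally abelian-by-(polycyclic-by-finite), for example metabelian, then these hold if and only if $G$ contains no $\Z/p\Z\wr\Z$ with $p$ prime.
\end{corollary}

Already for linear groups, lamplighter subgroups do not tell the whole story. Let $H\le \mathrm{GL}_3(\mathbb F_p(\xi))$ be generated by
\[
t=\begin{pmatrix}1&0&0\\0&\xi&0\\0&0&1\end{pmatrix}
\quad\text{and}\quad
a=\begin{pmatrix}1&1&0\\0&1&1\\0&0&1\end{pmatrix}.
\]
Theorem \ref{Tnormal} applies to $H$. An element of finite order has superdiagonal $(f(\xi^{-1}),f(\xi))$ for a Laurent polynomial $f$. If $f=0$ it is central, and if $f\neq0$ it does not commute with its conjugate by any element of infinite order. So $H$ contains no $F\wr\Z$ with $F\ne1$ finite.

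As in Dicks' argument, we shall show that all candidates for a denominator are zerodivisors. Call a pair $(s,e)$ of elements of $kH$ \emph{obstructed} if $s$ is a non-zerodivisor and any finitely many elements of $\{y\in kH\mid ey\in s\,kH\}$ are annihilated on the left by a common nonzero element of $kH$. Until the end of the proof of Theorem \ref{Tnormal}, $k$ is a nonzero commutative ring.

\begin{lemma}\label{Lobstructed}
Let $(s,e)$ be obstructed in $kH$ and let $H\le G$. Then $kG$ is not an Ore ring. If $Q\supseteq kG$ is a ring in which $s$ is invertible, then $Q$ is not flat as a left $kG$-module.
\end{lemma}

\begin{proof}
Decomposing an equation $ey=s\alpha$ along the right cosets of $H$ shows that $(s,e)$ is obstructed in $kG$. This gives the first assertion. If $Q$ were flat, the equational criterion for flatness, applied to $s\cdot(s^{-1}e)-e\cdot1=0$, would give $1=\sum y_iq_i$ with $q_i\in Q$, $y_i\in kG$ and $ey_i\in s\,kG$. This is impossible, because the $y_i$ have a common nonzero left annihilator.
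\end{proof}

Let $\chi\colon H\to\Z$ be an epimorphism with kernel $K$, and grade $kH$ by $\chi$. The formal series $f=\sum_{n\ge m}f_n$, with $m\in\Z$ and $f_n\in kH$ homogeneous of degree $n$, form a ring containing $kH$. We say that $f$ is \emph{admissible of order $m$} if at least one coefficient of $f_m$ is a unit of $k$. The next lemma is a variant of Tamari's counting argument.

\begin{lemma}\label{Lseries}
Suppose that $H$ is amenable, $f$ is admissible, and $y_1,\dots,y_r\in kH$ satisfy $fy_i=0$. Then there is a nonzero $v\in kH$ with $vy_i=0$ for all $i$.
\end{lemma}

\begin{proof}
Choose $t$ with $\chi(t)=1$. After multiplying $f$ on the left and the $y_i$ on the right by powers of $t$, we may assume that $f$ has order $0$ and that the $y_i$ have degrees in $[0,d]$. Let $Z$ be the support of $f_0$ and put $n=2rd|Z|^2$. For $0\le j\le n$ let $v_j\in kH$ be the part of $t^jf$ of degree at most $n$. Then $v_jy_i=-(t^jf-v_j)y_i$ has degrees in $[n+1,n+d]$. So there is a finite set $C\subseteq K$ such that all $v_jy_i$ are supported in $\bigcup_{l=1}^dCt^{n+l}$.

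Since $K$ is amenable, it has a finite nonempty subset $E$ with $|EC|\le2|E|$. Let $E_j\subseteq E$ be maximal such that the sets $gt^jZ$, $g\in E_j$, are pairwise disjoint. Then $E\subseteq E_jt^jZZ^{-1}t^{-j}$, so $|E_j|\ge|E|/|Z|^2$. The elements $gv_j$, where $0\le j\le n$ and $g\in E_j$, are linearly independent over $k$, as one sees from their terms of lowest degree. They span a free module of rank greater than $2rd|E|$, which $v\mapsto(vy_1,\dots,vy_r)$ maps into a free module of rank at most $2rd|E|$. Over a nonzero commutative ring such a map is not injective.
\end{proof}

\begin{lemma}\label{Lcriterion}
Suppose that $H$ is amenable. Let $e\in kK$, let $u\in kH$ involve only positive degrees, and put $f=\sum_{n\ge0}u^ne$. Assume that there are elements $\beta\in kK$ for which $\beta f$ is admissible of arbitrarily large order. If $H\le G$, then $kG$ is not an Ore ring, and in the case $k=\CC$ the algebras $\cD(G)$ and $\cU(G)$ are not flat over $\CC G$.
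\end{lemma}

\begin{proof}
The element $1-u$ is invertible as a series, so it is a non-zerodivisor. Suppose that $(1-u)\alpha_i=ey_i$ in $kH$ for $1\le i\le r$. Then $\beta\alpha_i=\beta fy_i$. The degrees on the left are bounded above independently of $\beta$. Hence both sides vanish for all $i$ once the order of $\beta f$ is large enough. By Lemma \ref{Lseries} the pair $(1-u,e)$ is obstructed, and Lemma \ref{Lobstructed} applies.

If $k=\CC$, we first apply the automorphism $h\mapsto\lambda^{\chi(h)}h$ of $\CC H$, with $\lambda>0$ small. This makes $1-u$ invertible in $\cN(G)$, and therefore in $\cD(G)$ and $\cU(G)$.
\end{proof}

\begin{lemma}\label{Lmonoid}
Let $H$ be amenable with a locally finite normal subgroup $N$. Let $S\subseteq H$ be a finite set on which $\chi$ is positive, and suppose that distinct positive words in $S$ lie in distinct cosets of $N$. If $\langle S\rangle$, acting by conjugation, has an infinite orbit on $N$, then the conclusions of Lemma \ref{Lcriterion} hold.
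\end{lemma}

\begin{proof}
Note that $N\le K$. Let $a\in N$ have infinite orbit, and take $u=\sum_{g\in S}g$ and $e=1-a$. For a finite subgroup $F\le N$ we have
\[
\widehat Ff=\sum_w\widehat F(1-waw^{-1})w,
\]
where $w$ runs over the positive words in $S$, the empty word included. The summands have disjoint supports. A summand is zero if $waw^{-1}\in F$, and otherwise it is nonzero with coefficients $\pm1$.

The set of all $waw^{-1}$ is mapped into itself by conjugation with each element of $S$. If it were finite, it would be invariant under $\langle S\rangle$. So it is infinite, and $\widehat Ff$ is admissible for every $F$. Its order exceeds $n$ when $F$ is generated by the finitely many $waw^{-1}$ with $\chi(w)\le n$.
\end{proof}

The alternative between a free submonoid and a finitely generated kernel is familiar from the work of Rosenblatt \cite{Rosenblatt} and Chou \cite{Chou}. In the following proof we need the free monoid to generate the whole group.

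\begin{proof}[Proof of Theorem \ref{Tnormal}]
Suppose that one of the conclusions is false. We shall show that every finitely generated subgroup $L\le H$ has only finite orbits on $N$; for $L=H$ this is a contradiction. Elementary amenable groups are obtained from the trivial group by forming directed unions and extensions with finitely generated abelian-by-finite quotient \cite[\S3]{KLM}. Such an extension is a succession of extensions with finite or infinite cyclic quotient. Directed unions and finite extensions cause no difficulty. By transfinite induction we may therefore assume that there is an epimorphism $\chi\colon L\to\Z$ such that all finitely generated subgroups of its kernel $K$ have finite orbits on $N$.

The torsion group $M=L\cap N$ lies in $K$, so $\chi$ extends to $LN$, and Lemma \ref{Lmonoid} is available for this group. Write $L=\langle t,X\rangle$ with $\chi(t)=1$ and $X\subseteq K$ finite. The lemma with $S=\{t\}$ shows that $\langle t\rangle$ has finite orbits on $N$. Put
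\[
X_i=t^iXt^{-i},\qquad P_j=\langle X_i\mid i\ge j\rangle M .
\]

Suppose first that some $x\in X$ is not in $P_1$. Multiplying the elements of $X\cap P_1$ by $x$, we obtain $x_1,\dots,x_r\in P_0\setminus P_1$ which generate $L$ together with $t$. Set $x_{r+1}=x_r$ and $g_j=t^jx_j$ for $1\le j\le r+1$. The $g_j$ generate $L$, because $g_{r+1}g_r^{-1}=t$. If $w$ is a positive word in the $g_j$ whose first letter is $g_i$, then $wt^{-\chi(w)}\in t^ix_it^{-i}P_{i+1}\subseteq P_i\setminus P_{i+1}$. Thus the coset $Mw$ determines the first letter of $w$, and by induction it determines the word. By Lemma \ref{Lmonoid}, $L$ has finite orbits on $N$. The same argument applies with $t^{-1}$ and $-\chi$ in place of $t$ and $\chi$.

In the remaining case there are $m\ge1$ and a finite subgroup $F\le M$ such that
\[
X\subseteq\langle X_1,\dots,X_m,F\rangle\cap\langle X_{-m},\dots,X_{-1},F\rangle .
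\]
As $\langle t\rangle$ has finite orbits on $N$, we may enlarge $F$ so that $t$ normalizes it. Then $\langle X_1,\dots,X_m,F\rangle$ contains $X_0$ and $X_{m+1}$, so it is normalized by $t$ and equals $K$. Hence $K$ is finitely generated and has finite orbits on $N$. The same follows for $L=\langle t\rangle K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tsplit}]
Put $H=N\rtimes P$. Since $N$ is infinite, locally finite and generated by finitely many $P$-orbits, some $a\in N$ has an infinite $P$-orbit. Let $S$ be a finite symmetric generating set of $P$ and put $s=1-(2|S|)^{-1}\sum_{g\in S}g$. Then $s$ has an inverse $\sum_{g\in P}c_gg$ in $\ell^1(P)\subseteq\cN(G)$, and all $c_g$ are positive. In particular $s$ is a non-zerodivisor in $\mathbb QH$, hence in $kH$. By Lemma \ref{Lobstructed} it suffices to show that $(s,1-a)$ is obstructed.

Let $s\alpha_i=(1-a)y_i$ for $1\le i\le r$. The coefficients generate a subfield $k_0$ of $k$ which embeds in $\CC$. A common annihilator of the $y_i$ over $\CC$ gives one over $k_0$, by expansion in a $k_0$-basis. So we may take $k=\CC$. The image of $s$ in $\CC[H/N]$ is a non-zerodivisor, whence $\alpha_i\in\mathfrak n\,\CC H$. Thus there is a finite subgroup $F\le N$ with $\widehat F\alpha_i=0$ for all $i$. The element
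\[
f=\widehat Fs^{-1}(1-a)=\sum_{g\in P}c_g\widehat F(1-gag^{-1})g
\]
of $\ell^1(H)$ is nonzero and satisfies $fy_i=0$. So $y=\sum y_iy_i^*$ satisfies $yf^*=0$. Elek \cite{Elek} has proved that, for a finitely generated amenable group $H$, an element of $\CC H$ which annihilates a nonzero element of $\ell^2(H)$ also annihilates a nonzero element of $\CC H$. Hence $y\gamma=0$ with $0\ne\gamma\in\CC H$. Then $\sum\|y_i^*\gamma\|_2^2=0$, and so $\gamma^*y_i=0$ for all $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cclass}]
Assume (iv), and let $H\le G$ be finitely generated. Then $kH$ is an Ore ring, which gives (i). Also $\cD(H)$ is semisimple and flat over $\CC H$, so the $\cD(H)$-modules $\cD(G)$ and $\cU(G)$ are flat over $\CC H$. As $H$ is arbitrary, (ii) and (iii) follow.

Now assume one of (i), (ii), (iii), and let $H\le G$ be finitely generated. Suppose that $H$ has a locally finite normal subgroup $N$ with polycyclic-by-finite quotient. This quotient is finitely presented, so $N$ is generated by finitely many conjugacy classes of $H$. They are finite by Theorem \ref{Tnormal}. Hence $N$ is finite and $H$ is polycyclic-by-finite.

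Suppose that $H$ is linear. It has no nonabelian free subgroup, so it is solvable-by-finite \cite{Tits}. In characteristic zero it is virtually torsion-free by Selberg's lemma. In positive characteristic it has a triangularizable normal subgroup of finite index by the Lie--Kolchin--Mal'cev theorem. The unipotent elements of that subgroup form a locally finite normal subgroup of $H$ with abelian-by-finite quotient, and we are in the previous case.

Finally suppose that $A$ is an abelian normal subgroup with $H/A$ polycyclic-by-finite. Then $A$ is a Noetherian $\Z[H/A]$-module \cite{Hall}, so its torsion subgroup $T$ is generated by finitely many conjugacy classes. As before $T$ is finite, and this bounds the orders of the finite subgroups of $H$. We have proved (iv).

For the last assertion, (iv) clearly excludes $\Z/p\Z\wr\Z$. If (iv) fails, then $T$ is infinite for some $H$ as in the preceding paragraph, and $H/A$ has an infinite orbit on $T$. Since $H/A$ is a product of finitely many cyclic subgroups, some $g\in H$ has an infinite orbit on $T$. This orbit generates an infinite cyclic $\Z[g^{\pm1}]$-module of finite exponent. For some prime $p$ the submodule annihilated by $p$ is infinite. Being finitely generated over $\mathbb F_p[g^{\pm1}]$, it contains a free module of rank one, which together with $g$ generates $\Z/p\Z\wr\Z$.
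\end{proof}

\section{Dependence on the field}\label{Sfield}

From now on $k$ is a field. Our aim is the following theorem.

\begin{theorem}\label{Tfield}
For every set $\cP$ of primes there is a three-generator residually finite solvable group $G$, of derived length at most four, with these properties.
\begin{enumerate}[\normalfont (i)]
\item $kG$ is an Ore ring if and only if the characteristic of $k$ belongs to $\cP$.
\item $\cD(G)$ and $\cU(G)$ are not flat over $\CC G$.
\item Every element of finite order lies in a finite normal subgroup of $G$, and the quotient of $G$ by the subgroup of these elements is $(\Z\wr\Z)\times\Z$.
\end{enumerate}
If $\cP$ consists of one prime, then $G$ can be chosen nilpotent-by-cyclic.
\end{theorem}

Thus ``abelian'' cannot be replaced by ``nilpotent'' in Corollary \ref{Cclass}. By (iii), Theorem \ref{Tnormal} does not account for every failure of the Ore condition among solvable groups. We do not obtain a classification of all elementary amenable groups for a fixed field, and we do not know whether the Ore condition in characteristic zero implies it in positive characteristic.

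The group $G$ is a diagonal product of wreath products; see \cite{BZ} for other uses of such products. We place prescribed finite groups $\Gamma_1,\Gamma_2,\dots$ in it by means of sparsely supported functions, a device of B.~H. Neumann and H. Neumann \cite{NN}. The group $\Gamma_j$ is a $p_j$-group, designed so that on a suitable idempotent of $k\Gamma_j$ a power of a certain element $u_j\in kG$ acts like the next element $u_{j+1}$. Iterating this produces the large orders required in Lemma \ref{Lcriterion}. In characteristic $p_j$ the idempotent is not available, and the chain is broken at that point.

We begin with a standard way of evaluating a polynomial along the paths of a graph. In the free group on $X,T$ call $1,X^{\pm1},T^{\pm1}$ the \emph{letters}. List the pairs consisting of a number in $\{1,3,4\}$ and a letter as $(\delta_i,\ell_i)$, $1\le i\le15$. An \emph{edge of type $i$} goes from an integer $v$ to $v+\delta_i$ and has label $\ell_i$. The label of a directed path is the product of the labels of its edges, and its length is the number of its edges.

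\begin{lemma}\label{Lgraph}
Let $p$ be a prime and let $E,U$ be nonempty finite sums of elements of the free group. There are a power $m$ of $p$, an integer $\omega$ with $0<\omega<m$, positive integers $b,b'$, and a graph on $\{0,\dots,m\}$ with edges of the above types and no multiple edges, such that
\begin{enumerate}[\normalfont (i)]
\item the paths from $0$ to $m$ all have length $b$, and their labels add up to $U$;
\item the paths from $0$ to $\omega$ all have length $b'$, and their labels add up to $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=\mu_1+\dots+\mu_a$ and $U=\mu_{a+1}+\dots+\mu_c$, where each $\mu_l$ is a product of exactly $h\ge2$ letters. Denote the vertex $3i+\nu$, $0\le\nu\le2$, by $(i,\nu)$. For $0\le i<ch$ draw edges $(i,0)\to(i+1,0)$ and $(i,2)\to(i+1,2)$ with label $1$, but omit the edge leaving $\omega=(ah,2)$. For $1\le l\le c$ draw a path
\[
((l-1)h,0)\to((l-1)h+1,1)\to\dots\to(lh-1,1)\to(lh,2)
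\]
which spells $\mu_l$. Finally choose a power $m>3ch+2$ of $p$, and join $(ch,2)$ to $m$ by edges $v\to v+1$ with label $1$. A path from $0$ to $\omega$ or to $m$ uses exactly one of the paths spelling a $\mu_l$, and is determined by it. The possible indices are $l\le a$ in the first case and $l>a$ in the second.
\end{proof}

We now construct $G$ from a sequence of triples $(p_j,\kappa_j,q_j)$, $j\ge1$, where $p_j$ is a prime and $\kappa_j,q_j$ are positive integers with $q_j>2^{18}\kappa_j$. The sequence will be specified at the end. Put $n_0=1$ and
\[
n_j=q_1\cdots q_j,\qquad g_j=\kappa_jn_{j-1},\qquad \pi_j(w)=1+w+\dots+w^{p_j-1}.
\]
Then $2^{18}g_j<n_j\le g_{j+1}$. In the integral group ring of the free group define
\begin{gather*}
w_{i,j}=[T^{-2^i\kappa_j}XT^{2^i\kappa_j},\,T^{-\kappa_j}XT^{\kappa_j}]\qquad(1\le i\le17),\\
U_j=\sum_{i=1}^{15}\pi_j(w_{i,j})\,w_{17,j}^{\delta_i}\,\ell_i(X,T^{q_j}),\qquad E_j=\pi_j(w_{16,j}).
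\end{gather*}
These depend only on the $j$th triple.

Apply Lemma \ref{Lgraph} to $p_j$, $E_{j+1}$ and $U_{j+1}$, obtaining a graph and numbers $m_j,\omega_j,b_j,b_j'$. Identify the vertices $0$ and $m_j$. For $i\le15$ let $I_{i,j}\subseteq\Z/m_j\Z$ be the set of initial vertices of the edges of type $i$, and let $I_{16,j}=\{\omega_j\}$. Let $\Gamma_j=\Z/p_j\Z\wr\Z/m_j\Z$. Name the standard generators $a_v$ of its base group and a generator $\gamma_{17,j}$ of its top group so that $\gamma_{17,j}^{-1}a_v\gamma_{17,j}=a_{v+1}$, and put
\[
\gamma_{i,j}=\prod_{v\notin I_{i,j}}a_v\qquad(1\le i\le16).
\]
The product of the $m_j$ translates of $\gamma_{16,j}$ is $(\prod_va_v)^{-1}$, so $\gamma_{16,j}$ and $\gamma_{17,j}$ generate $\Gamma_j$.

Embed $\Gamma_j$ as the constant functions in the $p_j$-group $\Delta_j=\Gamma_j\wr\Z/|\Gamma_j|\Z$. Let $\alpha_{0,j}$ be the standard generator of the top group of $\Delta_j$, and for $1\le i\le17$ let $\alpha_{i,j}$ be the function $n\mapsto\gamma_{i,j}^n$. Then $[\alpha_{i,j},\alpha_{0,j}]=\gamma_{i,j}$. Next let $\Phi_j=\Delta_j\wr\Z/n_j\Z$, with top generator $\tau_j$. Define $f_j$ in its base group by
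\[
f_j(2^ig_j)=\alpha_{i,j}\quad(0\le i\le17),\qquad f_j(n)=1\quad\text{otherwise}.
\]
We regard $\Gamma_j$ as a subgroup of the coordinate $0$ of this base group.

Let $\bar G=(\langle\bar x\rangle\wr\langle\bar t\rangle)\times\langle z\rangle\cong(\Z\wr\Z)\times\Z$. Inside $\bar G\times\prod_j\Phi_j$ put
\[
x=(\bar x,f_1,f_2,\dots),\qquad t=(\bar t,\tau_1,\tau_2,\dots),\qquad G=\langle x,t\rangle\times\langle z\rangle .
\]
This group is residually finite and solvable of derived length at most four, since $\bar G$ and the $\Phi_j$ are. We write $x_n=t^{-n}xt^n$ and $t_j=t^{n_j}$, and we put $N_j=\Phi_1\times\dots\times\Phi_j$ and $N=\bigcup_jN_j$.

\begin{lemma}\label{Lgroup}
\begin{enumerate}[\normalfont (i)]
\item If $|n-n'|<g_j$, then the components of $x_n$ and $x_{n'}$ in $\Phi_j$ commute. The kernel of $G\to\bar G$ is $G\cap N$.
\item We have $w_{i,j}(x,t_{j-1})=\gamma_{i,j}$. In particular $\Gamma_j\le G$.
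\item The group $\Gamma_j$ commutes with $x$, with $t_j$, and with $\Gamma_l$ for $l\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The component of $x_n$ in $\Phi_j$ is the function $v\mapsto f_j(v+n)$. For $0<|n-n'|<g_j$ the two functions have disjoint supports. Hence all $[x_n,x_{n'}]$ lie in $N$. They normally generate the kernel of $G\to\bar G$, and (i) follows.

For (ii) we compute the components of $w_{i,j}(x,t_{j-1})=[x_{2^ig_j},x_{g_j}]$. The component in $\bar G$ is trivial. If $l<j$, then $n_l$ divides $g_j$, so the component in $\Phi_l$ is $[f_l,f_l]=1$. If $l>j$, then $f_l$ is supported on multiples of $n_j$, while $2^ig_j\not\equiv g_j$ modulo $n_j$; so the two functions have disjoint supports. For $l=j$, a point $v$ in both supports satisfies
\[
v\equiv(2^a-2^i)g_j\equiv(2^c-1)g_j\pmod{n_j}
\]
with $0\le a,c\le17$. As $n_j>2^{18}g_j$, this forces $2^a-2^c=2^i-1$, so $c=0$ and $v=0$. The value of the commutator at $0$ is $[\alpha_{i,j},\alpha_{0,j}]=\gamma_{i,j}$. Part (iii) holds because $f_j(0)=1$ and $\tau_j^{n_j}=1$.
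\end{proof}

\begin{lemma}\label{Lnotore}
Suppose that $p_j$ is nonzero in $k$ for all large $j$. Then $kG$ is not an Ore ring. Moreover $\cD(G)$ and $\cU(G)$ are not flat over $\CC G$.
\end{lemma}

\begin{proof}
We consider only indices beyond the last $j$ with $p_j=0$ in $k$. Put $u_j=U_j(x,t_{j-1})$ and $e_j=E_j(x,t_{j-1})$. By Lemma \ref{Lgroup},
\[
u_j=\sum_{i=1}^{15}\pi_j(\gamma_{i,j})\,\gamma_{17,j}^{\delta_i}\,\ell_i(x,t_j),\qquad e_j=\pi_j(\gamma_{16,j}).
\]
For $v\in\Z/m_j\Z$ we have the nonzero idempotent
\[
\varepsilon_{v,j}=\bigl(1-p_j^{-1}\pi_j(a_v)\bigr)\prod_{v'\ne v}p_j^{-1}\pi_j(a_{v'})
\]
of $k\Gamma_j$. It satisfies $\varepsilon_{v,j}\gamma_{17,j}=\gamma_{17,j}\varepsilon_{v+1,j}$. For $i\le16$ the product $\varepsilon_{v,j}\pi_j(\gamma_{i,j})$ is $p_j\varepsilon_{v,j}$ if $v\in I_{i,j}$, and is $0$ otherwise. In particular $e_j\ne0$. Using Lemma \ref{Lgroup}(iii) we get
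\[
\varepsilon_{v,j}u_j=p_j\sum_{i\le15,\ v\in I_{i,j}}\gamma_{17,j}^{\delta_i}\,\ell_i(x,t_j)\,\varepsilon_{v+\delta_i,j},
\]
a sum over the edges leaving $v$. Let $c_j=\gamma_{17,j}^{\omega_j}\varepsilon_{\omega_j,j}\in k\Gamma_j\setminus0$. It follows that $\varepsilon_{0,j}u_j^ne_j$ is $p_j^{n+1}c_j$ times the sum of the labels, evaluated at $(x,t_j)$, of all paths of length $n$ from $0$ to $\omega_j$ in the graph on $\Z/m_j\Z$. Such a path is uniquely a succession of paths as in Lemma \ref{Lgraph}(i) followed by one path as in Lemma \ref{Lgraph}(ii). Therefore
\begin{equation}\label{Estep}
\varepsilon_{0,j}u_j^ne_j=
\begin{cases}
p_j^{n+1}c_j\,u_{j+1}^le_{j+1}&\text{if }n=lb_j+b_j'\text{ with }l\ge0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

For $J\ge j$ put $\beta_{j,J}=\varepsilon_{0,j}\varepsilon_{0,j+1}\cdots\varepsilon_{0,J-1}$, with $\beta_{J,J}=1$. The product $c_j\cdots c_{J-1}e_J$ is nonzero, since $\Gamma_j,\dots,\Gamma_J$ generate their direct product. Downward induction on $j$, using \eqref{Estep}, shows that the first nonzero term of the sequence $(\beta_{j,J}u_j^ne_j)_{n\ge0}$ exists, is a scalar multiple of this product, and occurs at an index $n\ge J-j$. Now fix $j$ and let $J$ grow. Lemma \ref{Lcriterion} applies to $G$, with $\chi$ the exponent of $z$, $u=zu_j$ and $e=e_j$. For the last assertion take $k=\CC$.
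\end{proof}

We turn to the positive direction. In the next three lemmas $k$ has characteristic $p>0$, and we make the following two assumptions.
\begin{enumerate}[\normalfont (A)]
\item For each $c>0$ there are arbitrarily large $j$ such that $p_l=p$ for all $l>j$ with $g_l\le c|N_j|$.
\item For each $c>0$ there are arbitrarily large $j$ such that $N_j$ has a normal $p$-subgroup of index less than $g_{j+1}/c$.
\end{enumerate}

It is convenient to work in the larger group $W=NG$. For each $j$ we have $W=N_j\times W_j$, where $W_j$ consists of the elements with trivial components in $\Phi_1,\dots,\Phi_j$. Write $w^{(j)}$ for the component of $w$ in $W_j$. Also $W=K\rtimes\langle t\rangle$, where $K=N\langle z,x_n\mid n\in\Z\rangle$. If $2\rho<g_{j+1}$, then by Lemma \ref{Lgroup}(i) the group
\[
A_{j,\rho}=\langle z,x_n^{(j)}\mid -\rho\le n\le\rho\rangle
\]
is free abelian on the given generators and embeds in $\bar G$. Let $L_{j,\rho}$ be the field of fractions of $kA_{j,\rho}$. The finite dimensional $L_{j,\rho}$-algebra $kN_j\otimes_kL_{j,\rho}$ is the classical ring of quotients of $k[N_j\times A_{j,\rho}]$. The groups $N_j\times A_{j,\rho}$ increase with $j$ and $\rho$, and their union is $K$. So these algebras form a directed system, whose union $R$ is a classical ring of quotients of $kK$. In the same way $k[K\cap W_j]$ has a classical ring of quotients $R_j$, and $R=kN_j\otimes_kR_j$.

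Conjugation by $t$ extends to $R$, and we obtain skew Laurent polynomial rings
\[
\cA=\bigoplus_{n\in\Z}t^nR\supseteq kW,\qquad \cA_j=\bigoplus_{n\in\Z}(t^{(j)})^nR_j,\qquad \cA=kN_j\otimes_k\cA_j .
\]
Degrees now refer to $t$. An element of $\cA$ is \emph{monic} if its coefficient of highest degree is a unit of $R$. Products of monic elements are monic.

The projection $W\to\bar G$ induces a homomorphism $r\mapsto\bar r$ from $R$ to the rational function field $L=k(z,\bar x_n\mid n\in\Z)$. It maps $L_{j,\rho}$ isomorphically onto $k(z,\bar x_{-\rho},\dots,\bar x_\rho)$. When $j$ is fixed, we write $t'=t^{(j)}$, and we use $\sigma$ both for the automorphism $r\mapsto t'^{-1}rt'$ of $R_j$ and for the induced automorphism $\bar x_n\mapsto\bar x_{n+1}$ of $L$.

\begin{lemma}\label{Lfree}
Let $V$ be a right $\cA$-module which is free of finite rank over $R$. Then every $v\in V$ is annihilated by a monic element.
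\end{lemma}

\begin{proof}
Let $v_1,\dots,v_d$ be an $R$-basis. Choose $\rho\ge1$ such that the coordinates of $v$ and of the $v_it$ lie in $kN_j\otimes L_{j,\rho}$ for all large $j$. Fix such a $j$ as in (A), with $c=2(\rho+d)$. The elements $v_i\nu$, $\nu\in N_j$, form an $R_j$-basis of $V$ of size $D=d|N_j|$. As $t'$ commutes with $N_j$ and lies in $tN_j$, the coordinates of the $v_i\nu t'$ in this basis lie in $L_{j,\rho}$. So we may identify $V$ with the columns $R_j^D$ in such a way that
\[
v\in L_{j,\rho}^D,\qquad wt'=B\sigma(w)\quad(w\in V),
\]
where $B$ is an invertible matrix with entries in $L_{j,\rho}$. We may assume $v\neq0$.

Let $Y\subseteq L^D$ be spanned by the images of the $vt'^n$, $n\ge0$, and let $h=\dim Y\le D$. Then the images of $v,vt',\dots,vt'^{h-1}$ form a basis of $Y$, and $\bar B\sigma(Y)=Y$ by comparison of dimensions. Let $\Omega$ be the $D\times h$ matrix in reduced column echelon form whose columns span $Y$. Then $\sigma(\Omega)$ is the corresponding matrix for $\sigma(Y)$. Recall that if a subspace is spanned by vectors over a subfield, then its reduced echelon matrix has entries in that subfield.

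We claim that $\Omega$ involves only variables $\bar x_n$ with $-\rho\le n<\rho$. Suppose that the largest index which occurs is $n\ge\rho$. Then $\sigma(Y)=\bar B^{-1}Y$ is spanned by vectors involving no index beyond $n$, whereas $\sigma(\Omega)$ involves $\bar x_{n+1}$. Suppose that the smallest index which occurs is $n<-\rho$. Then $Y=\bar B\sigma(Y)$ is spanned by vectors involving only indices greater than $n$. Both cases are impossible, and the claim holds.

Consequently $\Omega$ lifts to a matrix $\tilde\Omega$ over $L_{j,\rho}$ for which $\sigma(\tilde\Omega)$ also has entries in $L_{j,\rho}$. The vector $v$ and the columns of $B\sigma(\tilde\Omega)$ are linear combinations of the columns of $\tilde\Omega$, because this holds after embedding the field $L_{j,\rho}$ in $L$. Hence $vt'^n\in\tilde\Omega R_j^h$ for all $n\ge0$. Write
\[
(v,vt',\dots,vt'^{h-1})=\tilde\Omega M .
\]
Then $\bar M$ is invertible over $L$. Since $\tilde\Omega$ has an $h\times h$ identity submatrix, $M$ is a submatrix of the left hand side. So its entries lie in the ring generated by the fields $\sigma^i(L_{j,\rho})$, $0\le i\le D$.

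Put $\rho'=\rho+D$ and let $j'\ge j$ be minimal with $g_{j'+1}>2\rho'$. For $j<l\le j'$ we have $g_l\le2\rho'\le c|N_j|$, so $p_l=p$. Thus the product $O$ of the base groups of these $\Phi_l$ is a finite $p$-group. The subring $kO\otimes L_{j',\rho'}$ of $R_j$ is therefore local, and its maximal ideal is the kernel of its map to $L$. It contains $z$ and the $x_n^{(j)}$ with $|n|\le\rho'$. Hence it contains the rings $\sigma^i(kA_{j,\rho})$ for $0\le i\le D$ and, since these embed in $L$, their fields of fractions. So $M$ is a matrix over this local ring which is invertible over the residue field. It follows that $M$ is invertible, and $vt'^h=\sum_{0\le i<h}vt'^ir_i$ for some $r_i\in R_j$. The element $t'^h-\sum t'^ir_i$ is monic and annihilates $v$.
\end{proof}

\begin{lemma}\label{Lmonic}
Let $s$ be a non-zerodivisor of $kW$. Then every element of $\cA/s\cA$ is annihilated by a monic element.
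\end{lemma}

\begin{proof}
Choose $\rho\ge1$ such that $s\in\sum_{|i|\le\rho}t^i\,k[N_j\times A_{j,\rho}]$ for all large $j$. By (B) we can fix such a $j$, and a normal $p$-subgroup $O$ of $N_j$ of index $D$, so that $\rho'=17\rho^2D$ satisfies $2\rho'<g_{j+1}$. Put $M=\cA/s\cA$ and $V=M/M\mathfrak o$. As a right $\cA_j$-module, $V$ is the cokernel of left multiplication by $s$ on $k[N_j/O]\otimes\cA_j=\cA_j^D$. This map is given by a $D\times D$ matrix $S$ with entries in $\sum_{|i|\le\rho}t'^iL_{j,\rho}$. We shall show that $V$ is free of finite rank over $R_j$.

First, the columns of the image of $S$ over the skew Laurent polynomial ring $\bigoplus_n\bar t^nL$ are right linearly independent. After clearing denominators, this says that the image of $s$ in $k[W/N']$ has zero right annihilator, where $N'$ is the locally finite kernel of $W\to(N_j/O)\times\bar G$. Now if $w\in kW$ and $sw$ maps to zero in $k[W/N']$, then $sw\widehat F=0$ for some finite $F\le N'$. Hence $w\widehat F=0$, so $w$ has coefficient sum zero on each coset of $F$, and $w$ maps to zero as required.

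Next we perform column operations on $S$. The \emph{width} of a nonzero column is the difference between its highest and lowest degrees. Multiply the columns on the right by powers of $t'$ so that all have lowest degree $0$. Suppose that their constant terms satisfy a nontrivial linear relation over the field generated by their entries. Among the columns occurring in the relation take one of greatest width, and replace it by the corresponding right linear combination of columns. This operation is invertible. The new column is nonzero by the preceding paragraph, and it has smaller width. If there is no such relation, shift the columns so that all have highest degree $0$, and try the same with the new constant terms. Repeat until neither operation is possible.

We must check that all coefficients stay in a field. Every width is at most $2\rho$, so there are at most $2\rho D+1$ rounds. A round has at most two shifts, and each shift changes the indices of the $x_n^{(j)}$ by at most $2\rho$. The indices therefore never exceed $\rho+4\rho(2\rho D+1)\le13\rho^2D$ in absolute value. So the whole computation takes place over $L_{j,\rho'}$, with room for two further shifts.

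We end with columns $C_1,\dots,C_D$, shifted so that $C_l$ has lowest degree $0$ and highest degree $d_l\le2\rho$. The constant terms of the $C_l$ form an invertible matrix, and so do the constant terms of the $C_lt'^{-d_l}$. Let $d=\max d_l$ and $V_0=\bigoplus_{0\le n<d}t'^nR_j^D$. Modulo $S\cA_j^D$, the second matrix allows us to remove all terms of degree at least $d$ from any vector, and then the first allows us to remove all terms of negative degree. So $V_0$ maps onto $V$. The two matrices also show that there is no cancellation in the lowest or the highest degree of a sum $\sum C_lt'^ir_{l,i}$ with $r_{l,i}\in R_j$. Hence $V_0\cap S\cA_j^D$ is spanned over $R_j$ by the $C_lt'^i$ with $0\le i<d-d_l$. Thus $V$ is presented over $R_j$ by a finite matrix with entries in the field $L_{j,\rho'}$, and so it is free of finite rank.

It follows that $V'=V\otimes_{\cA_j}\cA$ is free of finite rank over $R$. Right multiplication by an element of $\mathfrak o^i$ induces an $\cA_j$-linear map $V\to M\mathfrak o^i/M\mathfrak o^{i+1}$, and the images of finitely many of these maps span the target. So each $\cA$-module $M\mathfrak o^i/M\mathfrak o^{i+1}$ is a quotient of a finite direct sum of copies of $V'$. By Lemma \ref{Lfree}, each of its elements is annihilated by a monic element. Since $\mathfrak o$ is nilpotent, the same holds for $M$.
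\end{proof}

\begin{lemma}\label{Lore}
Under the assumptions \textup{(A)} and \textup{(B)}, $kG$ is an Ore ring.
\end{lemma}

\begin{proof}
Let $a,s\in kG$ with $s$ a non-zerodivisor. Apply Lemma \ref{Lmonic} to the class of $a$, and clear denominators on the right. This gives $y\in kW$ with $ay\in s\,kW$ whose term of highest degree is $t^nc$, where $c$ is a non-zerodivisor of $kK$. Write $y=\sum y_i\nu_i$ with $y_i\in kG$ and with $\nu_i\in N$ in distinct right cosets of $G$. Then $ay_i\in s\,kG$, and $y_i$ is $t^nc_i$ plus terms of lower degree, with $c_i\in k[K\cap G]$. As $c=\sum c_i\nu_i$, the $c_i$ have no common nonzero left annihilator.

For suitable $j$ and $\rho$ the $c_i$ lie in $kK_0$, where $K_0=G\cap(N_j\times A_{j,\rho})$. The subgroup $C=G\cap A_{j,\rho}$ is torsion-free, central and of finite index in $K_0$. Inverting $kC\setminus0$ turns $kK_0$ into a twisted group algebra of the finite group $K_0/C$ over a field. This is a Frobenius algebra, so each of its proper right ideals has nonzero left annihilator. Hence the $c_i$ generate it as a right ideal, and there are $r_i\in kK_0$ with $\sum c_ir_i\in kC\setminus0$. Put $y'=\sum y_ir_i$. Its highest coefficient is a non-zerodivisor, so $y'$ is a non-zerodivisor of $kG$, and $ay'\in s\,kG$.
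\end{proof}

\begin{proof}[Proof of Theorem \ref{Tfield}]
Choose a sequence of primes $p_j$ such that the primes occurring infinitely often are exactly those in $\cP$. Put
\[
\kappa_1=\kappa_2=1,\qquad \kappa_{j+2}=j\,|N_j|,\qquad q_j=2^{19}\kappa_j\qquad(j\ge1).
\]
This is a valid recursion, because $N_j$ is constructed from the first $j+1$ triples. Part (iii) follows from Lemma \ref{Lgroup}(i), since $\bar G$ is torsion-free. Lemma \ref{Lnotore} gives (ii), and shows that $kG$ is not an Ore ring if the characteristic of $k$ is not in $\cP$.

Let $p\in\cP$, and consider the infinitely many $j$ with $p_{j+1}=p$. We have $g_{j+2}=j\,|N_j|\,n_{j+1}$. So if $j>c$, the only $l>j$ which can satisfy $g_l\le c|N_j|$ is $j+1$, and (A) holds. The base group of $\Phi_{j+1}$ is a normal $p$-subgroup of $N_{j+1}$ of index $|N_j|\,n_{j+1}=g_{j+2}/j$, and (B) holds. By Lemma \ref{Lore}, $kG$ is an Ore ring for every field $k$ of characteristic $p$.

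If $\cP=\{p\}$, we may instead take $(p_j,\kappa_j,q_j)=(p,1,p^{19})$, with the same graph for every $j$. Then all $N_j$ are $p$-groups, so (A) and (B) hold, and (i)--(iii) follow as before. Now the $\Delta_j$ are copies of one finite $p$-group. The normal subgroup $\langle z,x_n\mid n\in\Z\rangle$ of $G$ embeds in the product of an abelian group and a Cartesian power of this group. Hence it is nilpotent, and its quotient in $G$ is infinite cyclic.
\end{proof}

\end{document}
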